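# A one-page proof of the joint law of the maximum increase and decrease of Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salminen and Vallois computed the joint law of the maximum increase and the maximum decrease of Brownian motion up to an independent exponential time. We prove their theorem by stopping two explicit bounded martingales, which gives two linear equations in two unknowns. The proof uses only Itô's formula and optional stopping, and it takes no known distribution as an input. We then derive the joint density, the refinement by the order of the extremes, and the correlation at a fixed time. The same proof works with a drift.

## 1. The theorem and its known proofs

Let $X$ be a standard Brownian motion with $X_0=0$, running maximum $S$ and running minimum $I$. Put

$$
U=X-I,\qquad D=S-X,\qquad U^*_t=\max_{s\le t}U_s,\qquad D^*_t=\max_{s\le t}D_s .
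$$

Thus $U$ is the drawup and $D$ is the drawdown. Their maxima $U^*_t$ and $D^*_t$ are the maximum increase and the maximum decrease of $X$ on $[0,t]$, written $D_t^+$ and $D_t^-$ in [1]. Let $T$ be exponential with rate $\lambda>0$ and independent of $X$, and set

$$
A=\sqrt{2\lambda}\,U^*_T,\qquad B=\sqrt{2\lambda}\,D^*_T .
$$

**Theorem 1** (Salminen and Vallois [1]). *The law of $(A,B)$ is symmetric, and for $0<a\le b$,*

$$
\mathbf P(A<a,\;B<b)=\left(1-\frac1{\cosh a}\right)\left(1-\frac{e^{-(b-a)\coth a}}{1+\cosh a}\right). \tag{1}
$$

This is the main result of [1], in the form of its Proposition 4.5. (We use the numbering of the arXiv version.) Its other forms, Theorem 4.2 and Propositions 4.4 and 4.6, are derived in Section 3, along with the moment formulas of Corollary 4.8.

### Previous proofs

*Decomposition at the extremes.* Salminen and Vallois cut the path at the times of its infimum and supremum. They identify the three pieces using $h$-transforms and Bessel processes with drift. They then compute the maximum decrease of each piece, using excursion theory for the middle one, and integrate against the law of the extremes. The 2026 papers [2, 3] follow the same plan for spectrally negative Lévy processes.

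*Decomposition at stopping times.* The simplest earlier route that I know is that of Zhang and Hadjiliadis [4]; see also Zhang [5, Section 3]. They compute, for a general diffusion, the probability that a drawdown of one size precedes both a drawup of another size and the time $T$. Adding two such probabilities gives the complement of (1). Their argument has three inputs:

1. The discounted law of the position when the range first reaches $a$. This is found by differentiating the two-sided exit formula, and is then integrated over the position.
2. The discounted probability of reaching a lower level before a drawup of size $a$. This is found by Lehoczky's method of subdividing space and passing to the limit.
3. The Laplace transform of the first drawdown time, due to Taylor [6] and Lehoczky [7], which is quoted.

Two further applications of the strong Markov property join these inputs. Inputs 2 and 3 are theorems in their own right; see [8] for their history and other proofs.

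*Boundary-value problems.* Gapeev, Rodosthenous and Chinthalapati [9, 10] compute related transforms for more general processes. They solve boundary-value problems with normal reflection for Markov processes of dimension five and three.

### What is new

Formula (1) is known, and the contribution here is its proof. We replace the drawdown by

$$
V=D-(D^*-a)^+,
$$

which is the drawdown reflected at the *smaller* threshold $a$. At the first time either threshold is reached, the pair $(U,V)$ has only two possible values, $(a,0)$ and $(0,a)$. Two martingales therefore determine the answer. To my knowledge, this use of $V$ and the resulting martingale $N$ in (5) are new.

The argument needs none of inputs 1–3. It also needs no exit formula, path decomposition, conditioning or discretization, and it does not invoke the strong Markov property. No differential equation is solved and no integral is evaluated.

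Two ideas are borrowed. Cancelling a reflection term with an exponential factor goes back to Kennedy [11], and the martingale $M$ in (5) is one of his. The relation (2) between drawup, drawdown and range is familiar from the literature on two-sided CUSUM tests, and is used in [4, 5].

The external results we use are Itô's formula for continuous semimartingales and optional stopping [12, Chapters II and IV]. The latter is needed in this form: if $\tau$ is an almost surely finite stopping time and $(Z_{t\wedge\tau})$ is a bounded continuous local martingale, then $\mathbf E Z_\tau=\mathbf E Z_0$. The path decompositions that serve as tools in [1] are neither used nor reproved.

## 2. Proof of Theorem 1

Replacing $X$ by $-X$ exchanges $A$ and $B$, which proves the symmetry. By Brownian scaling we may take $\lambda=\frac12$. Fix $0<a\le b$ and put

$$
c=\cosh a,\qquad K=(D^*-a)^+,\qquad V=D-K,\qquad \tau=\inf\{t:\ U_t=a\ \text{ or }\ D_t=b\}.
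$$

The time $\tau$ is almost surely finite, because $U+D=S-I$ is unbounded. From now on, all times lie in $[0,\tau]$.

**Step 1: the paths.** We have

$$
U+D=S-I=\max(U^*,D^*). \tag{2}
$$

Indeed, no rise or fall of the path exceeds its range, and the move between its two extremes is a rise or a fall of exactly that size. Since $U^*\le a$, identity (2) has three consequences.

- **(i)** If $D=0$, then $D^*\le U\le a$. Hence $K=0$ and $V=0$.
- **(ii)** If $D=D^*\ge a$, then $U+D=D$. Hence $(U,V)=(0,a)$.
- **(iii)** If $U=a$, then $a+D=\max(a,D^*)=a+K$. Hence $(U,V)=(a,0)$.

**Step 2: two martingales.** By definition,

$$
dU=dX-dI,\qquad dV=-dX+dS-dK .
$$

The continuous monotone processes $I$, $S$ and $K$ are locally constant outside the sets $\{U=0\}$, $\{D=0\}$ and $\{D=D^*\ge a\}$, respectively. So $\sinh U\,dI=0$. Likewise $\sinh V\,dS=0$ by (i), and $\sinh V\,dK=\sinh a\,dK$ by (ii). Itô's formula therefore gives

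$$
\begin{aligned}
d\cosh U&=\sinh U\,dX+\tfrac12\cosh U\,dt,\\
d\cosh V&=-\sinh V\,dX+\tfrac12\cosh V\,dt-\sinh a\,dK .
\end{aligned}\tag{3}
$$

Let $F=c\cosh V-\cosh U$. By (ii), $F=c^2-1=\sinh^2a$ on the set that carries $dK$, so $c\sinh a\,dK=(\coth a)F\,dK$. Hence

$$
dF=-(c\sinh V+\sinh U)\,dX+F\left(\tfrac12\,dt-\coth a\,dK\right). \tag{4}
$$

By (3), (4) and the product rule, the differentials of

$$
M_t=e^{-t/2}\cosh U_t\qquad\text{and}\qquad N_t=e^{-t/2+K_t\coth a}\,F_t \tag{5}
$$

are multiples of $dX$. So $M$ and $N$, stopped at $\tau$, are local martingales. They are bounded, because $U$, $D$ and $K$ stay in $[0,b]$.

**Step 3: stopping.** We have $M_0=1$ and $N_0=c-1$. By (iii) and (ii), exactly one of the following two rows holds at time $\tau$.

| Case | $(U_\tau,V_\tau)$ | $e^{\tau/2}M_\tau$ | $e^{\tau/2}N_\tau$ |
|---|---|---|---|
| $U_\tau=a$ | $(a,0)$ | $c$ | $0$ |
| $D_\tau=D^*_\tau=b$ | $(0,a)$ | $1$ | $(c^2-1)\,e^{(b-a)\coth a}$ |

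Put $p=\mathbf E[e^{-\tau/2};\,U_\tau=a]$ and $q=\mathbf E[e^{-\tau/2};\,D_\tau=b]$. Optional stopping gives

$$
1=cp+q,\qquad c-1=(c^2-1)\,e^{(b-a)\coth a}\,q .
$$

Thus $p=(1-q)/c$ and $q=e^{-(b-a)\coth a}/(1+c)$. Finally,

$$
\mathbf P(A<a,\,B<b)=\mathbf P(T<\tau)=1-p-q=\left(1-\frac1c\right)(1-q),
$$

which is (1). ∎

**Remark.** The form of $N$ is forced once $V$ is introduced. Up to a constant factor, $F$ is the only linear combination of $\cosh U$ and $\cosh V$ that vanishes at the exit value $(a,0)$. The coefficient $\coth a$ is then the only one that cancels the $dK$ term.

## 3. The other forms of the theorem

The remaining statements of [1] about the joint law follow from (1) by calculus. For $0<y\le x$ define

$$
g(x,y)=\frac{\sinh y}{(1+\cosh y)^2}\,e^{-(x-y)\coth y}
=\frac{(\cosh y-1)^2}{\sinh^3y}\,e^{-(x-y)\coth y}.
$$

Let $H_I$ and $H_S$ be the first times at which $X$ equals $I_T$ and $S_T$, respectively.

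**Corollary 2** ([1, Proposition 4.6 and Theorem 4.2]). *The pair $(A,B)$ has density $f(x\vee y,\,x\wedge y)$ on $(0,\infty)^2$, where*

$$
f(x,y)=\frac{1}{(1+\cosh y)^2}\left(2+\frac{x-y}{\sinh y}\right)e^{-(x-y)\coth y}.
$$

*Moreover, for every $\beta>0$ and every Borel function $\varphi\ge0$,*

$$
\mathbf E\big[\varphi(A);\ B<\beta,\ H_I<H_S\big]
=\int_0^\beta\varphi(x)\,g(x,x)\,dx+\int_\beta^\infty\varphi(x)\,g(x,\beta)\,dx. \tag{6}
$$

*Proof.* On the open wedge $0<y<x$, Theorem 1 shows that $\mathbf P(A<x,B<y)$ is smooth, with

$$
\partial_x\mathbf P(A<x,\,B<y)=g(x,y),\qquad \partial_yg(x,y)=f(x,y).
$$

So the law of $(A,B)$, restricted to this wedge, has density $f$. Since $g(x,0+)=0$, integration in $y$ gives (6) with the event $\{A>B>0\}$ in place of $\{H_I<H_S\}$. In particular, the wedge has mass

$$
\int_0^\infty g(x,x)\,dx=\left[-\frac1{1+\cosh x}\right]_0^\infty=\frac12 .
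$$

By symmetry, the opposite wedge also has mass $\frac12$. The diagonal and the axes therefore carry no mass, which proves the density formula.

If $H_I\le H_S$, then $U^*_T=S_T-I_T$, so $A\ge B$. In the same way, $H_S\le H_I$ implies $B\ge A$. Hence

$$
\{A>B\}\subset\{H_I<H_S\}\subset\{A\ge B\}.
$$

These three events agree almost surely, and (6) follows. ∎

Taking $\varphi=\mathbf 1_{(0,\alpha)}$ in (6) gives [1, Proposition 4.4]:

$$
\mathbf P(A<\alpha,\,B<\beta,\,H_I<H_S)
=\frac12\,\frac{\cosh(\alpha\wedge\beta)-1}{\cosh(\alpha\wedge\beta)+1}
+\frac{(\cosh\beta-1)\left(1-e^{-(\alpha-\beta)^+\coth\beta}\right)}{\cosh\beta\,(\cosh\beta+1)} .
$$

**Corollary 3** ([1, Corollary 4.8]). *Let $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$ be Catalan's constant. For every $t>0$,*

$$
\mathbf E\,U^*_t=\sqrt{\pi t/2},\qquad
\mathbf E\big[(U^*_t)^2\big]=2Gt,\qquad
\mathbf E\big[U^*_tD^*_t\big]=(2G+1-2\log2)\,t .
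$$

*Consequently,*

$$
\operatorname{Corr}(U^*_t,D^*_t)=1-\frac{2\log2-1}{2G-\pi/2}=-0.47929\ldots
$$

The exact expression agrees with [1], where its decimal value is printed as $-0.47936$.

*Proof.* Take $\lambda=\frac12$. Letting $b\to\infty$ in (1) gives

$$
\mathbf P(A\ge a)=\frac1{\cosh a}=2\sum_{k\ge0}(-1)^ke^{-(2k+1)a}.
$$

Hence

$$
\mathbf EA=\int_0^\infty\frac{da}{\cosh a}=\frac\pi2,\qquad
\mathbf EA^2=\int_0^\infty\frac{2a\,da}{\cosh a}=4G .
$$

Subtracting (1) from $\mathbf P(A<a)$ gives, for $a\le b$ and $c=\cosh a$,

$$
\mathbf P(A<a,\ B\ge b)=\frac{c-1}{c(c+1)}\,e^{-(b-a)\coth a}.
$$

The triangle $\{(a,b):A<a<b\le B\}$ has area $\frac12\big((B-A)^+\big)^2$. We use symmetry and Fubini's theorem, integrate in $b$, and substitute $c=\cosh a$:

$$
\begin{aligned}
\mathbf E(A-B)^2
&=4\iint_{0<a<b}\mathbf P(A<a,\,B\ge b)\,db\,da
=4\int_1^\infty\frac{c-1}{c^2(c+1)}\,dc\\
&=4\left[2\log\frac c{c+1}+\frac1c\right]_1^\infty
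=4(2\log2-1).
\end{aligned}
$$

Therefore $\mathbf E[AB]=4G-2(2\log2-1)$. By scaling, $(A,B)$ has the law of $\sqrt{T/t}\,(U^*_t,D^*_t)$. Since $T$ is independent of $X$, with $\mathbf E\sqrt T=\sqrt{\pi/2}$ and $\mathbf ET=2$, the three moment formulas follow. ∎

## 4. The same proof with a drift

Now let $X$ be a Brownian motion with drift $\mu\in\mathbb R$, and let $\lambda>0$ be arbitrary. Put $\gamma=\sqrt{\mu^2+2\lambda}$ and

$$
\psi_\pm(x)=e^{\mp\mu x}\left(\cosh\gamma x\pm\frac\mu\gamma\sinh\gamma x\right).
$$

These functions take the place of $\cosh$. They satisfy $\frac12\psi_\pm''\pm\mu\psi_\pm'=\lambda\psi_\pm$, with $\psi_\pm(0)=1$ and $\psi_\pm'(0)=0$. The following formula is not in [1], but it can also be deduced from [4, Section 4].

**Proposition 4.** *Let $0<a\le b$, $c_\pm=\psi_\pm(a)$ and $\kappa=\mu+\gamma\coth\gamma a$. Then*

$$
\mathbf P(U^*_T<a,\ D^*_T<b)=\left(1-\frac1{c_+}\right)\left(1-\frac{c_+-1}{c_+c_--1}\,e^{-\kappa(b-a)}\right).
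$$

*For $a>b$, exchange $a$ and $b$ and replace $\mu$ by $-\mu$.*

*Proof.* Define $K$, $V$ and $\tau$ as in Section 2. Again $\tau$ is almost surely finite, and Step 1 holds for every continuous path. Direct computation gives

$$
c_+c_--1=\frac{2\lambda}{\gamma^2}\sinh^2\gamma a,\qquad
\psi_-'(a)=\frac{2\lambda}{\gamma}\,e^{\mu a}\sinh\gamma a,
$$

so $c_+\psi_-'(a)=\kappa\,(c_+c_--1)$. Put $F=c_+\psi_-(V)-\psi_+(U)$, which equals $c_+c_--1$ on the set that carries $dK$. As in Step 2, on $[0,\tau]$,

$$
\begin{aligned}
d\psi_+(U)&=\psi_+'(U)\,(dX-\mu\,dt)+\lambda\psi_+(U)\,dt,\\
dF&=-\big(c_+\psi_-'(V)+\psi_+'(U)\big)(dX-\mu\,dt)+F\,(\lambda\,dt-\kappa\,dK).
\end{aligned}
$$

Thus $e^{-\lambda t}\psi_+(U_t)$ and $e^{-\lambda t+\kappa K_t}F_t$, stopped at $\tau$, are bounded martingales. With $p=\mathbf E[e^{-\lambda\tau};U_\tau=a]$ and $q=\mathbf E[e^{-\lambda\tau};D_\tau=b]$, optional stopping gives

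$$
1=c_+p+q,\qquad c_+-1=(c_+c_--1)\,e^{\kappa(b-a)}q .
$$

The required probability is $1-p-q=(1-1/c_+)(1-q)$. The case $a>b$ follows by applying this to $-X$. ∎

## References

1. P. Salminen and P. Vallois, On maximum increase and decrease of Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* **43** (2007), 655–676. arXiv:math/0512440.
2. C. Vardar-Acar and M. Çağlar, Conditional path decomposition at the infimum and maximum drawdowns for spectrally negative Lévy processes, arXiv:2606.27573 (2026).
3. C. Vardar-Acar and E. Akdoğan, Joint laws of maximum drawdown and maximum drawup for spectrally negative Lévy processes, arXiv:2609.03634 (2026).
4. H. Zhang and O. Hadjiliadis, Formulas for the Laplace transform of stopping times based on drawdowns and drawups, arXiv:0911.1575 (2009).
5. H. Zhang, Occupation times, drawdowns, and drawups for one-dimensional regular diffusions, *Adv. in Appl. Probab.* **47** (2015), 210–230. arXiv:1304.8093.
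6. H. M. Taylor, A stopped Brownian motion formula, *Ann. Probab.* **3** (1975), 234–246.
7. J. P. Lehoczky, Formulas for stopped diffusion processes with stopping times based on the maximum, *Ann. Probab.* **5** (1977), 601–607.
8. P. Salminen and P. Vallois, Drawdowns of diffusions, arXiv:2411.18374 (2024).
9. P. V. Gapeev and N. Rodosthenous, On the drawdowns and drawups in diffusion-type models with running maxima and minima, *J. Math. Anal. Appl.* **434** (2016), 413–431.
10. P. V. Gapeev, N. Rodosthenous and V. L. R. Chinthalapati, On the Laplace transforms of the first hitting times for drawdowns and drawups of diffusion-type processes, *Risks* **7** (2019), no. 3, article 87.
11. D. P. Kennedy, Some martingales related to cumulative sum tests and single-server queues, *Stochastic Process. Appl.* **4** (1976), 261–269.
12. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
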